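# A Scaling Argument for separating Lossy Channels from Depth-Bounded Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lossy channel systems keep their state in words, whereas Petri nets with names and depth-bounded processes keep it in unordered, nested collections. Bonnet, Finkel, Haddad and Rosa-Velardo conjectured that there is no order reflection between the state spaces of lossy channel systems and of ν-Petri nets. We prove the conjecture in the direction from words to multisets, in a stronger form: the subword order on two letters reflects into no order built from the natural numbers by products, multisets and powersets.

It follows that no depth-bounded process, nested reset counter system or unordered data net accepts the language of a lossy queue, and that lossy channel systems and depth-bounded processes have incomparable expressive power. We do not settle the opposite direction of the conjecture, but we show that it would require vectors of dimension at least three.

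## I. Introduction

A well-structured transition system has its states arranged in a well-quasi-order, in such a way that larger states can imitate smaller ones. Two kinds of state space recur among these systems. A *lossy channel system* [2] stores words, compared by the subword order. Models with name creation store unordered collections. These are multisets of vectors for ν-Petri nets and unordered data nets [16, 17], and trees of bounded height for nested counter systems [4, 8] and the depth-bounded π-calculus [18].

The usual way to compare such models is through their *coverability languages* [1, 13]. Bonnet, Finkel, Haddad and Rosa-Velardo [5] related this comparison to *order reflections*, that is, maps $f$ such that $f(x)\le f(y)$ implies $x\le y$. They excluded many reflections by computing maximal order types. They left the comparison of lossy channel systems with ν-Petri nets open, and conjectured that neither kind of state space reflects into the other.

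The available invariants do not exclude an encoding of words. Binary words have maximal order type $\omega^\omega$, while multisets of $d$-dimensional vectors have order type $\omega^{\omega^d}$. Coverability is $\mathbf F_{\omega^\omega}$-complete both for lossy channel systems [6] and for unordered data nets [21], and it is $\mathbf F_{\varepsilon_0}$-complete for depth-bounded processes [3, 4]. The obvious encoding of a queue as a linked list has unbounded depth, but a reflection need not be obvious, monotone, or even computable.

### Contributions

Our first contribution is a proof that no such encoding exists. We introduce *layered orders*, a class that contains $\mathbb N$ and is closed under products, multisets and powersets. We show that the words over a quasi-order $Q$ form a layered order only if all elements of $Q$ are equivalent. This proves the conjecture of [5] in the direction from words to multisets, for every dimension, and extends it to every nesting depth.

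The proof replaces the elements of an order by families of elements whose parameters have widely separated magnitudes. This operation preserves layered orders. Applied twice to binary words, however, it yields a space into which *every* layered order reflects, and no layered order has that property.

Our second contribution concerns languages. A system with a layered state space that admits all behaviours of a reliable queue must also admit a behaviour that message loss cannot explain. This holds whatever its transitions are, provided they are compatible with the order. We deduce that lossy channel systems and depth-bounded processes are incomparable.

The other direction of the conjecture, that multisets of vectors of some dimension do not reflect into words, remains open. We show that a reflection does exist in dimension two.

## II. Preliminaries

### Orders and reflections

A *space* is a set with a binary relation, usually written $\le$. We assume reflexivity and transitivity only when we speak of a quasi-order. A quasi-order is a *well-quasi-order* (wqo) if every infinite sequence has indices $i<j$ with $x_i\le x_j$.

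We use the following constructions.

- $X\times Y$ is ordered componentwise.
- $\mathcal P(X)$ consists of the subsets of $X$, with $F\le F'$ if for each $x\in F$ there is $x'\in F'$ with $x\le x'$. The finite subsets form $\mathcal P_f(X)$.
- $\mathcal M(X)$ consists of the finite multisets over $X$, with $A\le A'$ if an injection sends each occurrence $x$ in $A$ to an occurrence $x'$ in $A'$ with $x\le x'$.
- $X^*$ consists of the finite words over $X$. It is ordered like $\mathcal M(X)$, except that the injection must preserve the order of positions. We call such an injection an *embedding*.

Finite alphabets are ordered by equality, so $\Sigma^*$ carries the subword order. By the lemmas of Dickson and Higman [15], products, $\mathcal P_f$, $\mathcal M$ and ${}^*$ preserve wqos.

The unordered trees of height at most $h$ with labels in $\Lambda$ form the space $T_h(\Lambda)$, where
$$T_0(\Lambda)=\Lambda,\qquad T_{h+1}(\Lambda)=\Lambda\times\mathcal M(T_h(\Lambda)).$$
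We omit $\Lambda$ when it is a singleton.

**Definition 1** (Reflection). A *reflection* from a space $X$ to a space $Y$ is a map $f$ such that $f(x)\le f(x')$ implies $x\le x'$. We write $X\sqsubseteq Y$ if there is one.

Reflections compose. Each construction above preserves $\sqsubseteq$, since a reflection can be applied element by element.

**Lemma 1.** *If $Z$ is a non-empty wqo, then $\mathbb N\times Z\not\sqsubseteq Z$.*

*Proof.* Suppose $f$ is a reflection. Pick $z\in Z$ and put $z_0=f(1,z)$ and $z_{i+1}=f(0,z_i)$. There are $i<j$ with $z_i\le z_j$. Using the reflection property $i$ times gives $z_0\le z_{j-i}$. Using it once more gives $1\le0$. ∎

### Systems and their languages

A *compatible system* has a quasi-ordered set of states, a set of initial states, an upward closed set of accepting states, and transitions labelled by letters or by $\varepsilon$. We require that whenever $s\le s'$ and $s\xrightarrow{a}t$, some run from $s'$ reads $a$ and ends in a state $t'\ge t$. A word is *accepted* if it is read by a run from an initial state to an accepting state. The accepted words form the *coverability language*.

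*Example 1* (Lossy queue). A lossy channel system has a finite control and finitely many FIFO channels, which may drop messages at any time. Take one channel and two control states. In the first state the system reads letters from $\{a,b\}$ and sends them. On reading $\#$ it enters the second, accepting state, in which it reads the letters that it receives. Its language is
$$L_{\mathrm{queue}}=\{\,u\#v \mid u,v\in\{a,b\}^*,\ v\le u\,\}.$$

The next lemma is the witness-language argument of [5].

**Lemma 2.** *Let $X$ be a quasi-order and let $\alpha,\beta$ map $X$ to words. Suppose that a compatible system accepts $\alpha(x)\beta(x)$ for every $x$, and accepts $\alpha(x')\beta(x)$ only if $x\le x'$. Then $X$ reflects into the reachable states of the system.*

*Proof.* Choose an accepting run for $\alpha(x)\beta(x)$, and let $s(x)$ be a state at which it has read exactly $\alpha(x)$. If $s(x)\le s(x')$, compatibility gives an accepting run from $s(x')$ that reads $\beta(x)$. Hence $\alpha(x')\beta(x)$ is accepted, and $x\le x'$. ∎

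### Depth-bounded processes

We recall what we need about the π-calculus from [18, 22]. Every term reachable from a given process is structurally congruent to a term $\nu X.A$, where $A$ is a parallel composition of sequential terms. Each of these is obtained by substituting names in one of finitely many terms, the *derivatives* of the process. The process is *depth-bounded* if, for some $k$, every reachable term is congruent to one with at most $k$ nested restrictions outside prefixes.

Terms are ordered by $P\le P'$ if $P\equiv\nu X.A$ and $P'\equiv\nu X.(A\mid R)$ for some $X$, $A$ and $R$. We label input and $\tau$ prefixes with letters or $\varepsilon$. A reduction reads the label of the prefix it consumes, and unfolding a definition is silent. With any upward closed set of accepting terms, this is a compatible system.

*Example 2* (Tree matcher). For $t\in T_3$ with immediate subtrees $t_1,\dots,t_r$, listed in a fixed order, let $\langle t\rangle$ be the word $[\langle t_1\rangle]\cdots[\langle t_r\rangle]$. For $0\le i\le3$ and $\vec x=x_0,\dots,x_i$, define
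$$
\begin{aligned}
B_i(\vec x)&=\tau^{[}.\nu y.\bigl(\overline{x_i}\langle y\rangle\mid B_{i+1}(\vec x,y)\bigr)+\tau^{]}.B_{i-1}(x_0,\dots,x_{i-1})+\tau^{\#}.C_0(x_0),\\
C_i(\vec x)&=x_i(y)^{[}.C_{i+1}(\vec x,y)+\tau^{]}.C_{i-1}(x_0,\dots,x_{i-1}).
\end{aligned}
$$
Summands with an index outside $\{0,\dots,3\}$ are omitted, and the summand labelled $\#$ is present only for $i=0$. The initial term is $\nu x.B_0(x)$, and the accepting terms are those above $\nu x.C_0(x)$.

While reading $\langle t\rangle$, the process creates a name for each node of $t$ and a pending message for each edge. After $\#$, each opening bracket consumes an edge that leaves the current node. Thus $\langle t\rangle\#\langle t'\rangle$ is accepted if and only if $t'\le t$. The restrictions can always be nested along $t$, so the depth is at most four.

## III. The notion of layered order

We now define a class of spaces that contains the state spaces of the models with names.

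**Definition 2** (Layered space). Let
$$H_0=\mathbb N,\qquad H_{h+1}=\mathbb N\times\mathcal P_f(H_h).$$
A space is *layered* if it reflects into some $H_h$.

Each $H_h$ is a wqo. The maps $z\mapsto(0,z)$ and $(m,z)\mapsto(m,\{z\})$ show that
$$H_h\sqsubseteq\mathbb N\times H_h\sqsubseteq H_{h+1}.$$
By Lemma 1, therefore,
$$H_{h+1}\not\sqsubseteq H_h. \tag{1}$$

**Lemma 3.** *Finite sets with equality are layered. If $X$ and $Y$ are layered, so are $\mathcal P_f(X)$ and $X\times Y$.*

*Proof.* If $X\sqsubseteq H_h$, then both $\mathcal P_f(X)$ and $\mathbb N\times X$ reflect into $H_{h+1}$. The set $\{0,\dots,q\}$ with equality reflects into $\mathbb N^2$ by $i\mapsto(i,q-i)$. For products we may assume $X=Y=H_h$. Then
$$(x,y)\mapsto\{(1,0,x),(0,1,y)\}$$
is a reflection into $\mathcal P_f(\mathbb N\times\mathbb N\times H_h)$, which is layered. ∎

To handle infinite sets we use *ideals*, that is, non-empty, downward closed, directed subsets. They form a space $\operatorname{Idl}(X)$ under inclusion. We use the standard fact that every downward closed subset of a wqo is a finite union of ideals (see [11]).

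**Lemma 4.** *If $X$ is layered, so is $\mathcal P(X)$.*

*Proof.* Send a subset of $H_h$ to a finite set of ideals whose union is its downward closure. This gives
$$\mathcal P(H_h)\sqsubseteq\mathcal P_f(\operatorname{Idl}(H_h)). \tag{2}$$
So it suffices to show that $\operatorname{Idl}(H_h)$ is layered, which we do by induction on $h$.

We reflect $\operatorname{Idl}(\mathbb N)$ into $\mathbb N^2$ by sending $\{0,\dots,m\}$ to $(0,m)$ and $\mathbb N$ to $(1,0)$.

For the induction step, observe that $J\mapsto\bigcup J$ reflects $\operatorname{Idl}(\mathcal P_f(H_h))$ into $\mathcal P(H_h)$. Indeed, suppose $\bigcup J\le\bigcup J'$ and $F\in J$. Each element of $F$ lies below an element of some member of $J'$. Since $F$ is finite and $J'$ is directed, a single member of $J'$ serves for all of them. Hence $F\in J'$.

An ideal of a product is the product of its projections, and these are ideals. Together with (2), this yields
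$$\operatorname{Idl}(H_{h+1})\sqsubseteq\operatorname{Idl}(\mathbb N)\times\mathcal P_f(\operatorname{Idl}(H_h)).$$
The right-hand side is layered by the induction hypothesis and Lemma 3. ∎

**Lemma 5.** *If $X$ is layered, so is $\mathcal M(X)$.*

*Proof.* We may assume $X=H_h$. Write ${\uparrow}B$ for the upward closure of the elements of $B$, and $|A|_U$ for the number of occurrences in $A$ of elements of $U$. Define
$$f(A)=\bigl\{\,(|A|_{{\uparrow}B},\ X\setminus{\uparrow}B)\ \bigm|\ B\text{ a submultiset of }A\,\bigr\}.$$
This map takes values in $\mathcal P_f(\mathbb N\times\mathcal P(X))$, which is layered.

Suppose $f(A)\le f(A')$, and let $B$ be a submultiset of $A$. Its pair lies below the pair of some submultiset $B'$ of $A'$. Since $X\setminus{\uparrow}B'$ is downward closed, we obtain ${\uparrow}B'\subseteq{\uparrow}B$. Hence
$$|B|\le|A|_{{\uparrow}B}\le|A'|_{{\uparrow}B'}\le|A'|_{{\uparrow}B}.$$
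By Hall's marriage theorem, $A\le A'$. ∎

*Example 3.* The states of a ν-Petri net or an unordered data net with $d$ places lie in $\mathcal M(\mathbb N^d)$, with one vector for each name. The states of a nested counter system, with or without resets, lie in $T_h(\Lambda)$ for some $h$ and some finite $\Lambda$. All these spaces are layered, and they remain so when a finite control is added.

For processes we use the representation of terms as trees, due to Meyer [18]. We use it in the form given by D'Osualdo and Ong [10], where restricted names are renamed canonically along each branch.

**Proposition 1.** *The terms reachable from a depth-bounded process form a layered order.*

*Proof.* Let $k$ be the depth bound. For each reachable term choose a congruent term with at most $k$ nested restrictions outside prefixes. Regard it as a tree in which, below an added root, the nodes are the restrictions and the sequential terms.

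Rename the name restricted at depth $i$ to a fixed new name $\chi_i$. No capture occurs, because restrictions on one branch have different depths. Each sequential term is now an instance of a derivative, using only $\chi_1,\dots,\chi_k$ and the free names of the initial process. Hence the tree lies in $T_{k+1}(\Lambda)$ for a fixed finite set $\Lambda$.

Suppose that the tree of $P$ embeds into the tree of $P'$. Give each restriction of $P$ and its image a common fresh name. Matched sequential terms remain equal, since their ancestors at each depth are matched. Extruding these restrictions gives $P\equiv\nu X.A$ and $P'\equiv\nu X.(A\mid R)$. So we have a reflection into $T_{k+1}(\Lambda)$. ∎

## IV. A scaling construction for separating orders

We now associate with each space $X$ a space $X^\infty$ of parametrised elements. Theorem 1 will show that this construction preserves layered spaces. Lemmas 9 and 10 will show that it greatly enlarges spaces of words. Theorem 2 combines these facts.

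Fix a non-principal ultrafilter $\mathcal U$ on the positive integers. A *valuation* is a sequence $\mathbf n=(n_0,n_1,\dots)$ of positive integers, and its *shift* is $\sigma\mathbf n=(n_1,n_2,\dots)$. We consider only functions and properties of valuations that depend on finitely many entries.

Write $\forall^{\mathcal U}n.\,\varphi(n)$ for $\{n\mid\varphi(n)\}\in\mathcal U$. A property $\varphi(n_0,\dots,n_k)$ holds *almost everywhere* (a.e.) if
$$\forall^{\mathcal U}n_0\,\forall^{\mathcal U}n_1\cdots\forall^{\mathcal U}n_k.\ \varphi(n_0,\dots,n_k).$$

The quantifier $\forall^{\mathcal U}$ commutes with Boolean connectives, has no effect on an unused variable, and accepts every cofinite set. So the definition does not depend on $k$, and we have the following facts.

- **(U1)** Exactly one of $\varphi$ and $\neg\varphi$ holds a.e. Finitely many properties that each hold a.e. hold together a.e., and in particular at some valuation.
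- **(U2)** $\varphi(\mathbf n)$ holds a.e. if and only if $\varphi(\sigma\mathbf n)$ does.
- **(U3)** For every function $g$ with values in $\mathbb N$, we have $n_k>g(n_0,\dots,n_{k-1})$ a.e.

**Definition 3** (Scaled space). The space $X^\infty$ consists of the functions from valuations to $X$ that depend on finitely many entries. For such a function put $x^+(\mathbf n)=x(\sigma\mathbf n)$. The relation of $X^\infty$ is
$$x\trianglelefteq y\quad\text{iff}\quad x\le y^+\ \text{a.e.}$$

We do not need $\trianglelefteq$ to be a quasi-order. Composing with a reflection shows that
$$X\sqsubseteq Y\ \text{ implies }\ X^\infty\sqsubseteq Y^\infty. \tag{3}$$

*Example 4.* In $\mathbb N^\infty$ we have $2^{n_0}\trianglelefteq n_0$, because $2^{n_0}\le n_1$ a.e. In contrast, $n_2\not\trianglelefteq n_0$. As the next lemma shows, it is enough to know the last entry on which a non-constant function really depends.

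### A. Scaling layered orders

**Lemma 6.** $\mathbb N^\infty\sqsubseteq\mathbb N^2$.

*Proof.* For $x\in\mathbb N^\infty$, let $\ell(x)$ be the least $\ell$ such that $x$ is a.e. equal to a function of $n_0,\dots,n_{\ell-1}$. If $\ell(x)=0$, then $x$ is a.e. equal to a constant $c$, and we put $f(x)=(0,c)$. Otherwise we put $f(x)=(\ell(x),0)$.

Suppose $f(x)\le f(y)$, and let $\ell=\ell(y)$. If $\ell=0$, both functions are a.e. constant and $x\trianglelefteq y$. So let $\ell\ge1$. Since $\ell(x)\le\ell$, there are functions $p,q$ such that $x=p(n_0,\dots,n_{\ell-1})$ and $y=q(n_0,\dots,n_{\ell-1})$ a.e.

Call an $(\ell-1)$-tuple $\vec m$ *flat* if $t\mapsto q(\vec m,t)$ is constant on a set in $\mathcal U$. If $(n_0,\dots,n_{\ell-2})$ were flat a.e., then $y$ would be a.e. equal to a function of that tuple, contrary to the choice of $\ell$. By (U1) and (U2), the tuple $(n_1,\dots,n_{\ell-1})$ is therefore a.e. not flat.

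If $\vec m$ is not flat and $c\in\mathbb N$, the set $\{t\mid q(\vec m,t)<c\}$ is a finite union of sets outside $\mathcal U$, so it is outside $\mathcal U$. Take $c=p(n_0,\dots,n_{\ell-1})$, which is fixed before $n_\ell$ is quantified. We obtain
$$p(n_0,\dots,n_{\ell-1})\le q(n_1,\dots,n_\ell)\quad\text{a.e.},$$
that is, $x\trianglelefteq y$. ∎

The next argument is the usual one for powersets in the theory of better-quasi-orders [19, 20].

**Lemma 7.** $\mathcal P_f(X)^\infty\sqsubseteq\mathcal P(X^\infty)$.

*Proof.* Send $F\in\mathcal P_f(X)^\infty$ to
$$C(F)=\{x\in X^\infty\mid x\in F\text{ a.e.}\}.$$
Suppose $F\not\trianglelefteq G$. Then a.e. the set $F(\mathbf n)$ has an element that lies below no element of $G^+(\mathbf n)$. Let $x(\mathbf n)$ be such an element, chosen as a function of these two sets. Where there is none, let $x(\mathbf n)$ be a fixed element of $X$. Then $x$ depends on finitely many entries, and $x\in C(F)$.

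For any $y\in C(G)$ we have $y^+\in G^+$ a.e. by (U2), and so $x\not\le y^+$ a.e. Hence $C(F)\not\le C(G)$. ∎

**Theorem 1** (Preservation). *If $X$ is layered, so is $X^\infty$.*

*Proof.* By (3) it suffices to treat $X=H_h$. We use induction on $h$, with Lemma 6 as the base case. Taking components and applying (U1) and Lemma 7, we get
$$H_{h+1}^\infty\ \sqsubseteq\ \mathbb N^\infty\times\mathcal P_f(H_h)^\infty\ \sqsubseteq\ \mathbb N^\infty\times\mathcal P(H_h^\infty).$$
The last space is layered by the induction hypothesis and Lemmas 3, 4 and 6. ∎

### B. Scaling words

Define the *scales* $K_s=n_{2s}$ for $s\in\mathbb N$, so that $K_s^+=n_{2s+1}$. By (U3),
$$K_s\text{ exceeds a.e. any fixed function of }K_0,K_0^+,\dots,K_{s-1},K_{s-1}^+. \tag{4}$$

We build elements of $(Q^*)^\infty$ by using scales as exponents. An embedding may scatter a word over many factors of its target, and we use repetition to control this.

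**Lemma 8.** *Let $u$ be a non-empty word and let $r\le k$. Every embedding of $u^k$ into $v_1\cdots v_r$ maps one of the $k$ copies of $u$ into a single factor $v_i$.*

*Proof.* The target is non-empty, so $r\ge1$. Each of the $r-1$ boundaries between factors is straddled by the image of at most one copy of $u$. ∎

One application of the construction turns two letters into any number of letters.

**Lemma 9.** *Let $Q$ be a quasi-order with elements $a,b$ such that $b\not\le a$. Then $\Sigma^*\sqsubseteq(Q^*)^\infty$ for every finite alphabet $\Sigma$.*

*Proof.* Let $\Sigma=\{1,\dots,p\}$. For $0\le i\le p$ put
$$t_i=a^{K_{2p+2-i}}\,b^{K_{i+1}}.$$
We claim that
$$t_i\not\le(t_j^+)^{K_0^+}\quad\text{a.e., whenever } i\ne j. \tag{5}$$
An embedding between words over $\{a,b\}$ must send $b$ to $b$. So the target has at least as many letters as the source, and at least as many occurrences of $b$. If $i>j$, the second condition fails, because $K_{i+1}>K_0^+K_{j+1}^+$ a.e. by (4). If $i<j$, the first fails, because
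$$K_{2p+2-i}>K_0^+\bigl(K_{2p+2-j}^++K_{j+1}^+\bigr)\quad\text{a.e.}$$
This proves (5).

For $w\in\Sigma^*$, let $\hat w$ be obtained by inserting $0$ after each letter. Consecutive letters of $\hat w$ are different. Writing $\hat w=i_1\cdots i_r$, define
$$f(w)=t_{i_1}^{K_0}\cdots t_{i_r}^{K_0}.$$

Suppose $f(v)\trianglelefteq f(w)$. Choose a valuation at which $f(v)\le f(w)^+$, all instances of (5) hold, and $K_0\ge|\hat w|$. Fix an embedding. Its target consists of $|\hat w|$ factors of the form $(t_j^+)^{K_0^+}$. By Lemma 8, each factor $t_i^{K_0}$ of the source has a copy of $t_i$ that is mapped into a single factor of the target. By (5), that factor has $j=i$.

We obtain a letter-preserving, weakly increasing map from the positions of $\hat v$ to those of $\hat w$. It is strictly increasing because consecutive letters of $\hat v$ differ. Thus $\hat v\le\hat w$, and erasing the zeros gives $v\le w$. ∎

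A second application turns letters into layers. We represent a number by the index of a scale, and membership in a set by repetition. Deeper members are repeated at larger scales.

**Lemma 10.** *Let $\Sigma=\{c_0,\dots,c_h\}$. Then $H_h\sqsubseteq(\Sigma^*)^\infty$.*

*Proof.* Write an element $m$ of $H_0$ as $(m,\emptyset)$. For $0\le j\le h$ and $z=(m,F)\in H_j$, define
$$u_j(z)=c_j^{\,K_{h+1+m}}\prod_{y\in F}u_{j-1}(y)^{K_{h+1-j}},$$
where the product is concatenation in any fixed order. This function depends on finitely many entries. Its values are non-empty words over $c_0,\dots,c_j$.

We prove by induction on $j$ that, for $z,z'\in H_j$,
$$z\not\le z'\quad\text{implies}\quad u_j(z)\not\le\bigl(u_j(z')^+\bigr)^{K_{h-j}^+}\ \text{ a.e.} \tag{6}$$
Let $z=(m,F)$ and $z'=(m',F')$. There are two ways in which $z\le z'$ can fail.

*Case 1: $m>m'$.* The letter $c_j$ occurs $K_{h+1+m}$ times on the left of (6), and $K_{h-j}^+K_{h+1+m'}^+$ times on the right. By (4), the first number is a.e. the larger.

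*Case 2: some $y\in F$ lies below no element of $F'$.* Then $j\ge1$. Put $s=h+1-j$. By the induction hypothesis and (4), the following hold together a.e.:

1. $u_{j-1}(y)\not\le\bigl(u_{j-1}(y')^+\bigr)^{K_s^+}$ for every $y'\in F'$;
2. $K_s\ge|F'|\cdot K_{s-1}^+$.

Fix a valuation at which they hold, and suppose that the embedding denied by (6) exists. Restrict it to the factor $u_{j-1}(y)^{K_s}$ of $u_j(z)$. This factor does not contain $c_j$, so we may erase $c_j$ from the target. What remains is a concatenation of $|F'|\cdot K_{s-1}^+$ words, each of the form $\bigl(u_{j-1}(y')^+\bigr)^{K_s^+}$ with $y'\in F'$. By item 2 and Lemma 8, $u_{j-1}(y)$ embeds into one of them. This contradicts item 1 and proves (6).

Finally, take $j=h$. Since $K_0^+\ge1$, (6) shows that $z\not\le z'$ implies $u_h(z)\not\trianglelefteq u_h(z')$. So $u_h$ is a reflection. ∎

**Theorem 2** (Words are not layered). *Let $Q$ be a quasi-order. Then $Q^*$ is layered if and only if all elements of $Q$ are equivalent.*

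*Proof.* If all elements are equivalent, length is a reflection into $\mathbb N$.

Otherwise $Q$ has elements $a,b$ with $b\not\le a$. Suppose that $Q^*$ is layered. By Theorem 1 there is $k$ with $(Q^*)^\infty\sqsubseteq H_k$. By the same theorem there is $l$ with $H_k^\infty\sqsubseteq H_l$.

Only now choose the alphabet $\Sigma=\{c_0,\dots,c_{l+1}\}$. Lemma 9 gives $\Sigma^*\sqsubseteq(Q^*)^\infty\sqsubseteq H_k$. Lemma 10 and (3) then give
$$H_{l+1}\ \sqsubseteq\ (\Sigma^*)^\infty\ \sqsubseteq\ H_k^\infty\ \sqsubseteq\ H_l,$$
which contradicts (1). ∎

**Corollary 1.** *For all $d$ and $h$, the subword order on $\{a,b\}^*$ reflects neither into $\mathcal M(\mathbb N^d)$ nor into $T_h(\mathbb N^d)$. More generally, it reflects into no order obtained from $\mathbb N$ and finite sets by finitely many applications of $\times$, $\mathcal M$, $\mathcal P_f$ and $\mathcal P$.*

*Proof.* These orders are layered by Lemmas 3, 4 and 5. ∎

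## V. Incomparability with lossy channel systems

We now return to languages, and consider the two directions of simulation in turn.

### A. From channels to names

**Theorem 3.** *Suppose that the reachable states of a compatible system form a layered order. If the system accepts $u\#u$ for every $u\in\{a,b\}^*$, then it also accepts some $u\#v$ with $u,v\in\{a,b\}^*$ in which $v$ is not a subword of $u$.*

*Proof.* Otherwise Lemma 2, with $\alpha(u)=u\#$ and $\beta(u)=u$, reflects $\{a,b\}^*$ into a layered order. This contradicts Theorem 2. ∎

The theorem places no restriction on silent steps and does not assume that transitions are computable. Since $\alpha$ and $\beta$ are arbitrary in Lemma 2, it also holds for any other coding of the two phases. For instance, letting $\beta(u)$ be the reverse of $u$ gives the same result for a stack.

**Corollary 2.** *$L_{\mathrm{queue}}$ is not the coverability language of any ν-Petri net, unordered data net, nested reset counter system or depth-bounded process.*

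*Proof.* By Example 3, Proposition 1 and Theorem 3. ∎

Data nets over a linearly ordered domain accept all coverability languages of lossy channel systems [1]. So an order on the data cannot be replaced by any fixed amount of nesting.

### B. From names to channels

For depth-bounded processes, order types suffice in this direction. We use two known facts about the maximal order type $o(X)$ of a well partial order. First, $X\sqsubseteq Y$ implies $o(X)\le o(Y)$ [5]. Second, $o(\Gamma^*)=\omega^{\omega^{|\Gamma|-1}}$ for a finite non-empty alphabet $\Gamma$ [9].

Note that a finite product of spaces of words over finite alphabets reflects into a single one: join the components with a new separating letter.

**Theorem 4** (Incomparability). *The classes of coverability languages of lossy channel systems and of depth-bounded processes are incomparable.*

*Proof.* Example 1 and Corollary 2 give one direction.

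Suppose that a lossy channel system accepts the language of Example 2. Its states reflect into $\Gamma^*$ for some finite $\Gamma$. Lemma 2, with $\alpha(t)=\langle t\rangle\#$ and $\beta(t)=\langle t\rangle$, gives $T_3\sqsubseteq\Gamma^*$.

Send an ordinal with Cantor normal form $\omega^{\gamma_1}+\dots+\omega^{\gamma_r}$ to the tree whose immediate subtrees are the images of $\gamma_1,\dots,\gamma_r$. Ordinals below $\omega^{\omega^\omega}$ are sent into $T_3$. By induction on the height, an embedding between two such trees implies the inequality between their ordinals. Hence $\omega^{\omega^\omega}\le o(\Gamma^*)$, which is false. ∎

This argument does not apply to ν-Petri nets, whose order types are below $\omega^{\omega^\omega}$. In small dimension there is in fact no order-theoretic obstruction.

**Proposition 2.** *$\mathcal M(\mathbb N^2)\sqsubseteq\Gamma^*$ for a finite alphabet $\Gamma$.*

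*Proof.* Call a multiset of triples *sparse* if each triple $(x,y,z)$ satisfies $x\le y\le z$, and at most $y+1$ triples begin with any given pair $(x,y)$.

Split $A\in\mathcal M(\mathbb N^2)$ into the points with $x\le y$ and the remaining points, and exchange the coordinates in the second part. Each part gives two sparse multisets, as follows. A point $(x,y)$ of multiplicity $c\le y$ contributes $c$ copies of $(x,y,y)$ to the first. A point of multiplicity $c>y$ contributes one triple $(x,y,c)$ to the second. If the four multisets of $A$ lie below the corresponding multisets of $A'$, then $A\le A'$. So it suffices to reflect sparse multisets into words.

Define
$$f(y)=1+\sum_{y'<y}(y'+1)^2f(y'),\qquad g(0)=1,\qquad g(z)=f(z)\,g(z-1)\ \ (z\ge1).$$
The *block* of $(x,y,z)$ is $(a^{g(z)}b)^{f(y)}\#$, and its factors $a^{g(z)}$ are its *runs*. To encode a sparse multiset, let $x$ range from $0$ to the largest first coordinate. For each $x$ write a letter $e$, followed by the blocks of the triples that begin with $x$.

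In any encoding, fewer than $f(y)$ runs belong to blocks with second coordinate below $y$. Consequently, fewer than $g(z)$ letters $a$ belong to blocks with third coordinate below $z$.

Take an embedding between two encodings, and a source block with triple $(x,y,z)$. Each of its $f(y)$ runs has a letter mapped into a block with third coordinate at least $z$. These letters land in distinct runs, since they are separated by letters $b$. So one of them lands in a block $(x',y',z')$ with $y'\ge y$ and $z'\ge z$. It is preceded by at least $x+1$ letters $e$, so $x'\ge x$.

The letters chosen in distinct source blocks are separated by $\#$, so they land in distinct target blocks. This gives the required injection. ∎

## VI. Related Work

Coverability languages were studied by Geeraerts, Raskin and Van Begin [13] and by Abdulla, Delzanno and Van Begin [1]. The latter place lossy channel systems strictly between Petri nets and data nets with ordered data. The closest work to ours is [5], from which we take the use of reflections, the argument of Lemma 2, and the order-type method in the second half of Theorem 4. That method excludes a reflection when the target has smaller order type than the source. Theorem 2 excludes reflections from an order of type $\omega^\omega$ into wqos whose types are unbounded below $\varepsilon_0$.

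Complexity gives another way to separate models. Coverability for ν-Petri nets is $\mathbf F_{\omega\cdot2}$-complete [17], which already rules out an efficient simulation of lossy channel systems by that model. Such an argument does not exclude reflections. Nor does it apply to unordered data nets [21], nested counter systems [4, 8] or depth-bounded processes [3], for which coverability is at least as hard as for lossy channels.

Haase, Schmitz and Schnoebelen [14] encode trees of bounded depth into words under the *priority* embedding. Our result concerns the reverse passage, from words to unordered trees, and shows that it fails even without priorities.

Comparing a family with its shift is the basic device of Nash-Williams' theory of better-quasi-orders [19]; see [20] for an account centred on the shift map. Representing nested sets by nested repetition is familiar from the theory of transfinite sequences, whose order types are studied by Chopra and Pakhomov [7]. Lemma 10 does this with finite words and separated scales. A related growth phenomenon appears in Freund's analysis [12] of the hereditarily finite sets over a three-element antichain.

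## VII. Future Directions

The remaining half of the conjecture of [5] asks whether some $\mathcal M(\mathbb N^d)$ fails to reflect into words over every finite alphabet. By Proposition 2, this requires $d\ge3$. Our argument cannot simply be reversed, since Lemmas 9 and 10 show that every layered order reflects into $((\{a,b\}^*)^\infty)^\infty$.

A second question is quantitative. Theorem 3 says that every depth-bounded over-approximation of a queue accepts a word that a lossy queue rejects. The proof gives no bound on the length of that word. Such a bound would measure how accurate a depth-bounded abstraction of a given size can be.

## References

[1] P. A. Abdulla, G. Delzanno, L. Van Begin. A classification of the expressive power of well-structured transition systems. *Inf. Comput.* 209(3):248–279, 2011.

[2] P. A. Abdulla, B. Jonsson. Verifying programs with unreliable channels. *Inf. Comput.* 127(2):91–101, 1996.

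[3] A. R. Balasubramanian. Complexity of coverability in depth-bounded processes. *CONCUR*, 2022.

[4] A. R. Balasubramanian, F. Schmidt. The complexity of nested reset counter systems. *LICS*, 2026. arXiv:2605.14850.

[5] R. Bonnet, A. Finkel, S. Haddad, F. Rosa-Velardo. Ordinal theory for expressiveness of well-structured transition systems. *Inf. Comput.* 224:1–22, 2013. Conference version in *FoSSaCS*, 2011.

[6] P. Chambart, Ph. Schnoebelen. The ordinal recursive complexity of lossy channel systems. *LICS*, 2008.

[7] A. D. Chopra, F. Pakhomov. Well-quasi-orders on finite trees and transfinite sequences. arXiv:2602.09830, 2026.

[8] N. Decker, D. Thoma. On freeze LTL with ordered attributes. *FoSSaCS*, 2016.

[9] D. H. J. de Jongh, R. Parikh. Well-partial orderings and hierarchies. *Indag. Math.* 39, 1977.

[10] E. D'Osualdo, L. Ong. A type system for proving depth boundedness in the π-calculus. arXiv:1502.00944, 2015.

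[11] A. Finkel, J. Goubault-Larrecq. Forward analysis for WSTS, part I: completions. *STACS*, 2009.

[12] A. Freund. On the logical strength of the better quasi order with three elements. arXiv:2206.11132, 2022.

[13] G. Geeraerts, J.-F. Raskin, L. Van Begin. Well-structured languages. *Acta Inform.* 44, 2007.

[14] C. Haase, S. Schmitz, Ph. Schnoebelen. The power of priority channel systems. *Log. Methods Comput. Sci.* 10(4:4), 2014.

[15] G. Higman. Ordering by divisibility in abstract algebras. *Proc. London Math. Soc.* (3) 2:326–336, 1952.

[16] R. Lazić, T. Newcomb, J. Ouaknine, A. W. Roscoe, J. Worrell. Nets with tokens which carry data. *Fundam. Inform.* 88, 2008.

[17] R. Lazić, S. Schmitz. The complexity of coverability in ν-Petri nets. *LICS*, 2016.

[18] R. Meyer. On boundedness in depth in the π-calculus. *IFIP TCS*, 2008.

[19] C. St. J. A. Nash-Williams. On well-quasi-ordering infinite trees. *Proc. Cambridge Philos. Soc.* 61, 1965.

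[20] Y. Pequignot. Towards better: a motivated introduction to better-quasi-orders. *EMS Surv. Math. Sci.* 4, 2017.

[21] F. Rosa-Velardo. Ordinal recursive complexity of unordered data nets. *Inf. Comput.* 254, 2017.

[22] T. Wies, D. Zufferey, T. A. Henzinger. Forward analysis of depth-bounded processes. *FoSSaCS*, 2010.
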